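\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\def\e{\varepsilon}
\def\ee{{\rm e}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The exact existence threshold and the long-time stability of KdV solitons in ferromagnets}

\vspace{1cm}
{\bf Abstract}
\end{center}

\noindent
The multi-time expansion of the KdV soliton of the Maxwell-Landau equations is summed. Its radius of convergence $\beta_M$ is found in closed form, and the whole series converges to an exact solitary wave if and only if the soliton parameter satisfies $\beta\leqslant\beta_M$. Perturbations of this wave are then considered. For small $\beta$ their growth rate is exponentially small in $1/\beta$, and a nonlinear estimate justifies the one-soliton expansion on every time scale of the KdV hierarchy. On the other hand, an explicit instability criterion is proved. It shows that in a weak applied field some solitons with $\beta<\beta_M$ are unstable.

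\section{Introduction}
\subsection{Magnetic solitons beyond the KdV approximation}

A saturated ferromagnet carries solitary electromagnetic waves. Exact travelling solutions of the Maxwell-Landau model have long been known \cite{bass}, and one of its long-wave modes obeys the Korteweg-de Vries (KdV) equation \cite{twowa}. Corrections to this equation are handled by the multi-time method of Kraenkel {\it et al.} These authors related the scaling of the slow times to the dispersion relation, and summed the one-soliton expansions of the Boussinesq and regularized long-wave equations \cite{kra}. The method was extended to ferromagnets in \cite{linkdv}. Error estimates for KdV approximations of hyperbolic systems, such as \cite{byc}, concern the first slow time.

Leblond \cite{leb} wrote the velocity of the magnetic soliton as a power series in the soliton parameter $\beta$. He proposed its radius of convergence $\beta_M$ as an existence threshold, and estimated it from five coefficients. He left the convergence of the expansion of the fields open, and conjectured that solitons with $\beta<\beta_M$ persist during long propagation times.

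We compute all the coefficients and $\beta_M$ exactly, which also corrects some values given in \cite{leb}. We prove that the fields converge precisely for $\beta\leqslant\beta_M$. We then show that small solitons withstand small perturbations on all the time scales of the hierarchy, whereas stability in the whole range $\beta<\beta_M$ is false. We know of no earlier proof of stability or instability for these waves.

The usual stability arguments do not apply here. The energy-momentum Hessian has infinitely many positive and negative directions, which rules out the method of \cite{gss}. Radiation leaves the soliton on both sides, which rules out a single exponential weight. We combine a low frequency comparison with KdV, in the spirit of \cite{pw94,ps}, with a Krein signature argument \cite{km} localized in wave number. The instability proof adapts the parity argument of Pego and Weinstein \cite{pw92}, with a Fredholm determinant in place of the Evans function \cite{glm}.

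Section 2 recalls the model. The time scaling coefficients are computed in section 3, and the expansion is summed in section 4. Section 5 deals with perturbations. The resolvent estimates it requires are proved in the appendix.

\section{The model and its multi-time expansion}
\subsection{Plane waves}

In the normalized units of \cite{leb}, without exchange, anisotropy or damping, the equations are
\bq
\partial_t\vec M=-\vec M\wedge\vec H,\qquad
\partial_t(\vec H+\vec M)=-\vec\nabla\wedge\vec E,\qquad
\partial_t\vec E=\vec\nabla\wedge\vec H. \label{ML}
\eq
All fields depend on $x$ and $t$ only. The uniform state is $\vec M_0=(m_x,m_t,0)=m(\cos\theta,\sin\theta,0)$, $\vec H_0=\alpha\vec M_0$, $\vec E=0$, with $\alpha>0$ and $0<\theta<\pi/2$. We set
\[
a=1+\alpha,\quad \sigma_0=\frac a{\cos^2\theta},\quad d=\sigma_0-a,\quad
V=\sqrt{1-\frac1{\sigma_0}},\quad V_-=\sqrt{1-\frac1a}.
\]
Here $V$ is the velocity of the KdV mode. The quantities $|\vec M|$ and $H_x+M_x$ do not depend on time, and we fix them at $m$ and $am_x$.

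Let $U=(E,B,P)$, where $E=(E_z,-E_y)$, $B=(H_y+M_y,H_z+M_z)$ and $P=(M_y,M_z)$. As long as $M_x=w(P)=\sqrt{m^2-|P|^2}$ is positive, (\ref{ML}) reads
\bq
\partial_tE=\partial_x(B-P),\qquad \partial_tB=\partial_xE,\qquad
\partial_tP=wJ\left(\nabla\Phi(P)-B\right), \label{sys}
\eq
where $\Phi=-am_xw$ and $J$ is the rotation by $\pi/2$. At the uniform state $U_0$, the Hessian of $\Phi$ is $\Phi_0''=\diag(\sigma_0,a)$.

The system has the form $\partial_tU={\cal J}{\cal E}'(U)$, with the skew-symmetric operator ${\cal J}(e,b,p)=(\partial_xb,\partial_xe,wJp)$ and the energy
\begin{multline}
{\cal E}=\int\Big[\tfrac12|E|^2+\tfrac12|B-B_0|^2-(B-B_0)\cdot(P-P_0)\\
+\Phi(P)-\Phi(P_0)-B_0\cdot(P-P_0)\Big]dx. \label{energy}
\end{multline}

Consider a solution $(e,b,p)\,\ee^{2\beta(x-vt)}$ of the system linearized at $U_0$. It satisfies $b=\sigma p$ and $(\sigma-\Phi_0''+2\beta vJ/m_x)p=0$, where $\sigma=1/(1-v^2)$. Hence the dispersion relation is
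\bq
4\beta^2v^2=m_x^2(\sigma-a)(\sigma_0-\sigma). \label{disp}
\eq

\subsection{The higher order times}

The expansion of \cite{leb,linkdv} uses the variables $\e(x-Vt)$ and $\tau_n=\e^{2n+1}t$. Its main amplitude $\varphi_2$ obeys the $n$th equation of the KdV hierarchy in $\tau_n$, with linear part $\partial_{\tau_n}\varphi_2=-r_n\partial^{2n+1}\varphi_2$. The coefficient $r_n$ is defined by requiring that the terms linear in $\varphi_2$ disappear from the equations for the higher amplitudes. The soliton of the hierarchy is proportional to $\beta^2\sech^2\beta(x-vt)$, with
\bq
v=V+\sum_{n\geqslant1}r_n(2\beta)^{2n}. \label{vel}
\eq

The linear terms of the scheme are those obtained by applying it to the linearized system. By the definition of the $r_n$, that system has a formal solution in which $\varphi_2$ is an exponential and the higher amplitudes vanish. This solution is a nonzero formal vector times $\ee^{2\beta(x-vt)}$, with $v$ given by (\ref{vel}). Therefore (\ref{vel}) satisfies (\ref{disp}) as a formal power series. Since $V$ is a simple root of (\ref{disp}) at $\beta=0$, this determines all the $r_n$.

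\section{The time scaling coefficients}

Put $y=\sigma_0-\sigma$ and $z=4\beta^2/m_x^2$. Equation (\ref{disp}) becomes
\bq
y=zG(y),\qquad G(y)=\frac{\sigma-1}{\sigma(\sigma-a)}
=\frac1a\left(\frac1{\sigma_0-y}+\frac\alpha{d-y}\right). \label{inv}
\eq
All Taylor coefficients of $G$ are positive, and its radius of convergence is $d$. The function $y/G(y)$ vanishes at both ends of $(0,d)$. It has a single critical point $y_*$ there, because $G-yG'$ is strictly decreasing. Let $z_*=y_*/G(y_*)$ be its maximum.

Under these conditions the singular inversion theorem (\cite{fs}, theorem VI.6) states that the solution $y(z)=\sum y_nz^n$ satisfies
\bq
0<y_n\sim C_1n^{-3/2}z_*^{-n},\qquad
y(z)=y_*-C_2\sqrt{z_*-z}+O(z_*-z), \label{sing}
\eq
with $C_1,C_2>0$. In particular $\sum y_nz_*^n=y_*<d$.

\begin{result}
Every $r_n$ is negative, and
\bq
r_n=\frac{(-1)^n}{2\,n!\,m_x^{2n}}\;\partial_\sigma^{\,n-1}
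\left[\frac{(\sigma-1)^{n-1/2}}{\sigma^{n+3/2}(\sigma-a)^n}\right]_{\sigma=\sigma_0}. \label{rn}
\eq
The series (\ref{vel}) converges if and only if $|\beta|\leqslant\beta_M$, where
\bq
\beta_M=\frac{m\cos\theta}2\,\frac{(s_*+1)(s_*-\alpha)}{\sqrt{s_*^2+\alpha}} \label{betaM}
\eq
and $s_*$ is the only positive root of
\bq
2s^3-(\sigma_0+\alpha-2)s^2-\alpha(\sigma_0-1)=0. \label{cubic}
\eq
The estimates $\e_n=\frac12|r_n|^{-1/(2n)}$ of \cite{leb} all exceed $\beta_M$, and tend to $\beta_M$.
\end{result}

Formula (\ref{rn}) is the Lagrange inversion formula for (\ref{inv}), with $\partial_yv=-1/(2v\sigma^2)$. Next,
\[
V-v=V-\sqrt{V^2-\left(\frac1{\sigma_0-y}-\frac1{\sigma_0}\right)}
\]
is a series in $y$ with positive coefficients, convergent for $|y|\leqslant d$. Hence $-r_n\geqslant y_n/(2V\sigma_0^2m_x^{2n})>0$. If we define $\beta_M=m_x\sqrt{z_*}/2$, we also have $\sum|r_n|(2\beta_M)^{2n}<V<1$. Together with (\ref{sing}), these two inequalities prove the statements on the convergence and on $\e_n$.

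Finally, with $s=\sigma-1$ we have $z=(s+1)(s-\alpha)(\sigma_0-1-s)/s$. Its critical points solve (\ref{cubic}), which has one positive root by Descartes' rule. At this root $\sigma_0-1-s=s(s+1)(s-\alpha)/(s^2+\alpha)$, which gives (\ref{betaM}).

The first coefficient, $r_1=-V/(2\sigma_0^2m_x^2d)$, is that of \cite{leb}. With $\gamma=1-1/V^2$, the second is
\[
r_2=\frac{\gamma^3V^9}{8a^2m_t^4(1+\alpha\gamma)}\left[8+(4\alpha-1)\gamma+3\alpha\gamma^2\right].
\]
The prefactor agrees with \cite{leb}, but the bracket printed there is not compatible with (\ref{disp}). For instance, take $m=\alpha=1$ and $\theta=\pi/4$. A direct expansion gives $y=3\beta^2+\frac{15}4\beta^4+\cdots$ and $v/V=1-\frac y{24}-\frac{13y^2}{1152}-\cdots$. Thus $r_2=-33V/2048$, in agreement with the above expression. Result 1 also excludes the sign changes of $r_4$ and $r_5$ reported in \cite{leb}.

\section{The sum of the one-soliton expansion}
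\subsection{Exact solitary waves}

We claim no novelty for the existence of exact profiles (see \cite{bass}), but we derive them in the form we need. Consider a solution of (\ref{ML}) that depends on $\xi=x-vt$ only, with $v>0$, and tends to the uniform state at infinity. The Maxwell equations give $(1-v^2)(B-B_0)=P-P_0$. A nontrivial wave therefore has $v\neq1$ and
\bq
B-B_0=\sigma(P-P_0),\qquad E=-v\sigma(P-P_0). \label{BE}
\eq
With $\vec M=\vec M_0+(f,n_y,n_z)$, the Landau equation becomes
\begin{align*}
vf'&=(\sigma-a)m_tn_z,\\
vn_y'&=-\left[(\sigma-a)m_x+\sigma f\right]n_z,\\
vn_z'&=\left[(\sigma-a)m_x+\sigma f\right]n_y+am_tf.
\end{align*}
The solution is trivial if $\sigma=a$. Otherwise these equations are equivalent to
\bq
n_y=-\frac1{m_t}\left(m_xf+\frac{\sigma f^2}{2(\sigma-a)}\right),\qquad
n_z=\frac{vf'}{(\sigma-a)m_t}, \label{nyz}
\eq
\bq
v^2f''=m_x^2(\sigma-a)(\sigma_0-\sigma)f-\tfrac32\sigma(\sigma-a)m_xf^2-\tfrac12\sigma^2f^3. \label{gard}
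\eq

The first integral of (\ref{gard}) shows that $(vf'/f)^2$ tends to $m_x^2(\sigma-a)(\sigma_0-\sigma)$ at infinity. Exponential localization thus requires $a<\sigma<\sigma_0$, that is $V_-<v<V$. The decay rate is then $2\beta$, with $\beta>0$ given by (\ref{disp}). We write
\bq
\sigma=a+d\cos^2\chi,\qquad \beta=\frac{m_xd}{4v}\sin2\chi,\qquad 0<\chi<\frac\pi2. \label{chi}
\eq
A quadrature gives, up to translation,
\bq
f=\frac{2m_x(\sigma_0-\sigma)}\sigma\;\frac{\cos\chi}{\cos\chi\pm\cosh2\beta\xi}. \label{prof}
\eq

We denote by $U_v$ the wave with the upper sign. It has $M_x\geqslant m_x>0$, so it solves (\ref{sys}). As $v$ decreases from $V$ to $V_-$, the parameter $\beta$ increases from $0$ to $\beta_M$ and then returns to $0$. We call the first part, on which $y\leqslant y_*$, the KdV branch.

\subsection{Convergence}

By the one-soliton expansion we mean the formal solution
\bq
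U=U_0+\sum_{j\geqslant2}\beta^jU_{(j)}(X),\qquad X=\beta(x-vt), \label{series}
\eq
whose main term is the soliton of the hierarchy and whose terms all vanish at infinity. The origin is fixed by $\partial_Xf=0$ at $X=0$.

\begin{result}
The expansion (\ref{series}) is unique. For $0<\beta\leqslant\beta_M$ it converges, uniformly in $x$ and $t$, to the exact wave $U_v$ of the KdV branch. More precisely,
\bq
\sum_{j\geqslant2}\beta_M^j\,\sup_X\left|\cosh^2\!X\;\partial_X^lU_{(j)}(X)\right|<\infty
\qquad(l=0,1,2,\ldots). \label{abs}
\eq
For $\beta>\beta_M$ it diverges at every $X$, and (\ref{ML}) has no solitary wave with decay rate $2\beta$.
\end{result}

The steps leading to (\ref{BE})--(\ref{gard}) apply to formal series. Write $f=\sum\beta^jf_j(X)$. At the lowest order, (\ref{gard}) gives the KdV soliton
\bq
f_2=\frac{4V^2}{m_x\sigma_0d}\sech^2X. \label{f2}
\eq
At each further order it prescribes $(\partial_X^2-4+12\sech^2X)f_j$ in terms of the preceding terms. The decaying solutions of the homogeneous equation are the multiples of $\partial_Xf_2$, and the choice of origin excludes them. This proves uniqueness.

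For the convergence, consider the Banach algebra of series $\sum c_j(X)\beta^j$ with the norm $\sum\beta_M^j\sup|c_j|$. The quantities
\[
y,\qquad \frac1\sigma,\qquad \frac1{\sigma-a},\qquad V-v,\qquad 1-\cos\chi=1-\sqrt{1-y/d}
\]
are series in $y$ with nonnegative coefficients, convergent at $y_*$. By (\ref{sing}) they belong to the algebra, and their norms are their values at $y_*$. In particular $1-\cos\chi$ has norm less than 1. Therefore the series
\[
\frac1{\cos\chi+\cosh2X}=\frac{\sech^2X}2\sum_{k\geqslant0}\left(\frac{(1-\cos\chi)\sech^2X}2\right)^k
\]
converges in the algebra, and so do its $X$-derivatives. Substitution into (\ref{prof}), (\ref{nyz}) and (\ref{BE}) gives an expansion of $U_v$ that satisfies (\ref{abs}). By uniqueness it is (\ref{series}).

Suppose now that (\ref{series}) converged at some $X$ for some $\beta>\beta_M$. At this $X$, $n_y$ is a nonzero analytic function of $\beta$, by (\ref{nyz}) and (\ref{f2}). Then $\sigma=(B_y-am_t)/n_y$ would be meromorphic at $\beta_M$, which contradicts (\ref{sing}). The last statement was obtained in section 4.1.

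\section{Long-time propagation}
\subsection{The linearized problem}

Put $U=U_v(\xi)+u(\xi,t)$, with $u=(e,b,p)$. Then $\partial_tu=Lu+{\cal N}(u)$, where $\cal N$ is at least quadratic and contains no derivative. We have $L={\cal JH}$, with
\[
{\cal H}u=\left(e+vb,\;\; b+ve-p,\;\; \Phi''p-b-vJ(w^{-1}p'+\Theta p)\right),
\]
where $\Theta p=(p\cdot\nabla w^{-1})P'$ and all coefficients are evaluated on $U_v$. Since $J\Theta+\Theta^TJ=({\rm tr}\,\Theta)J=(w^{-1})'J$, the operator $\cal H$ is symmetric for the $L^2$ product $\langle\cdot,\cdot\rangle$.

We split $L=L_\infty+W$. With $h=\Phi_0''p-b$, the constant coefficient part is
\bq
L_\infty u=Au'+L_0u=\left(b'-p'+ve',\;\; e'+vb',\;\; vp'+m_xJh\right). \label{Linf}
\eq
The matrix ${\cal H}_0u=(e,b-p,h)$ is positive definite because $\Phi_0''\geqslant a>1$. For the product defined by ${\cal H}_0$, the matrix $L_0$ is skew-symmetric and $A$ is symmetric, with double eigenvalues $v$ and $v\pm1$. Thus $L_\infty$ is skew-adjoint with domain $H^1$, and it has no kernel in $L^2$. By the spectral theorem, $R_\infty=(\lambda-L_\infty)^{-1}$ satisfies
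\bq
\|R_\infty\|\leqslant \frac C{\re\lambda},\qquad \lambda R_\infty u\to0\quad\mbox{as }\lambda\to0^+\quad(u\in L^2). \label{free}
\eq

The remainder is $W=\iota Y$, where $\iota g=(0,0,m_xJg)$ and
\bq
Yu=Y_1p+\frac f{m_x}h,\qquad Y_1=\frac w{m_x}\left(\Phi''-\Phi_0''-vJ\Theta\right). \label{Y}
\eq
Let $\zeta=\sech\beta\xi$. Then $Y=O(\zeta^2)$, and $|Y|\leqslant C\beta^2\zeta^2$ on the KdV branch. For $\re\lambda>0$ we introduce the Birman-Schwinger operator
\[
K(\lambda)=\zeta^{-1}YR_\infty\iota\zeta,
\]
which is Hilbert-Schmidt on $L^2({\mathbb R},{\mathbb C}^2)$. If $Kg=g\neq0$, then $R_\infty\iota\zeta g$ is an eigenfunction of $L$ with eigenvalue $\lambda$. If there is no such $g$, the resolvent $R=(\lambda-L)^{-1}$ exists and
\bq
R=R_\infty+R_\infty\iota\zeta(1-K)^{-1}\zeta^{-1}YR_\infty. \label{res}
\eq

Let $u_0=U_v'$ and $u_1=-\partial_vU_v$. Differentiating the profile equation gives $Lu_0=0$ and $Lu_1=u_0$. Hence $g_\lambda=\zeta^{-1}Y(u_0+\lambda u_1)$ satisfies
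\bq
(1-K)g_\lambda=\lambda^2\zeta^{-1}YR_\infty u_1. \label{chain}
\eq
Moreover $g_0\neq0$, since otherwise $L_\infty u_0=0$.

\subsection{Small solitons}

\begin{result}
There are $c,C>0$, depending only on $m$, $\alpha$ and $\theta$, such that the following holds on the KdV branch for $\beta\leqslant c$. The spectrum of $L$ lies in $\re\lambda<\ee^{-c/\beta}$. If $\|U(0)-U_v\|_{H^1}\leqslant\delta\leqslant c$, the solution of (\ref{sys}) satisfies
\bq
\|U(t)-U_v(\cdot-vt)\|_{H^1}\leqslant C\delta\,(1+\beta^2t)^4=O(\delta^{5/9}) \label{stab}
\eq
for $0\leqslant t\leqslant\min\left(\ee^{c/\beta},\,c\,\delta^{-1/9}\right)$.
\end{result}

We prove in the appendix that $R$ exists and
\bq
\|R(\lambda)\|\leqslant R_s:=\frac Cs\left(1+\frac{\beta^2}s\right)^3
\qquad\mbox{for }\re\lambda\geqslant s\geqslant\ee^{-c/\beta}. \label{main}
\eq
We pass from (\ref{main}) to a time estimate by the Gearhart-Pr\"uss argument (see \cite{hs}). We use the norm defined by ${\cal H}_0$. Let $u(t)=\ee^{tL}u(0)$ and $\kappa=C\beta^2\geqslant\|W\|$, so that $\partial_t\|u\|^2\leqslant2\kappa\|u\|^2$.

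For $\re\lambda\geqslant s$ the resolvent identity gives $\|R(\lambda)u(0)\|\leqslant(1+2\kappa R_s)\|R(\lambda+2\kappa)u(0)\|$. By the Paley-Wiener and Plancherel theorems,
\[
\int_0^\infty\ee^{-2st}\|u\|^2dt\leqslant(1+2\kappa R_s)^2\int_0^\infty\ee^{-2(s+2\kappa)t}\|u\|^2dt
\leqslant\frac{(1+2\kappa R_s)^2}{2\kappa}\|u(0)\|^2.
\]
We integrate the inequality $\partial_t(\ee^{-2st}\|u\|^2)\leqslant2\kappa\ee^{-2st}\|u\|^2$, and then choose $s=1/t$. This gives
\bq
\|\ee^{tL}\|\leqslant C(1+\beta^2t)^4\qquad(0\leqslant t\leqslant\ee^{c/\beta}). \label{semi}
\eq
The same bound holds in $H^1$. Indeed $A$ is invertible, so the $H^1$ norm is equivalent to $\|u\|+\|Lu\|$, uniformly in $\beta$.

For small $u$ we have $\|{\cal N}(u)\|_{H^1}\leqslant C\|u\|_{H^1}^2$. The nonlinear problem is therefore solvable as long as $u$ stays small in $H^1$. By Duhamel's formula, $\mu(t)=\sup_{[0,t]}\|u\|_{H^1}$ obeys
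\[
\mu\leqslant C(1+\beta^2t)^4(\delta+t\mu^2).
\]
By continuity, $\mu\leqslant2C\delta(1+\beta^2t)^4$ as long as $\delta(1+t)^9$ is below a fixed small constant. This proves Result 3.

Result 3 justifies the expansion on the scale of each variable $\tau_n$. Truncate (\ref{series}) and (\ref{vel}) after the order $\beta^N$, and take the truncated profile as initial datum. By (\ref{abs}), $\delta=O(\beta^{N+1/2})$. The truncation of the velocity adds an error $O(\beta^{N+7/2}t)$. Hence, {\it for any $n\geqslant1$ and $N\geqslant18n+9$, the exact solution differs from the truncated expansion by $O(\beta^{N-8n+4})$ in $H^1$, uniformly for $0\leqslant t\leqslant\beta^{-(2n+1)}$, as $\beta\to0$.}

\subsection{Unstable solitons below the threshold}

We now consider any $v\in(V_-,V)$, and first compute the energy of $U_v$. From $|\vec M|=m$ and (\ref{nyz}),
\[
|\vec M-\vec M_0|^2=\frac{\sigma f^2}{\sigma-a},\qquad |P-P_0|^2=\frac{af^2}{\sigma-a}.
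\]
The last three terms of (\ref{energy}) add up to $\frac a2|\vec M-\vec M_0|^2$. With (\ref{BE}), the energy density is thus $a\sigma(\sigma-1)f^2/(\sigma-a)$. Since
\[
\int_{\mathbb R}\frac{dZ}{(\cos\chi+\cosh Z)^2}=\frac{2(\sin\chi-\chi\cos\chi)}{\sin^3\chi},
\]
we obtain
\bq
{\cal E}(U_v)=8am_xv^3(\tan\chi-\chi). \label{Ev}
\eq
Let $\nu=(\sigma-a)/[\sigma(\sigma-1)]$. Equations (\ref{chi}) and (\ref{Ev}) give $\partial_\chi\ln v=-\nu\tan\chi$ and
\bq
\frac{\partial_\chi\ln\beta}{\tan\chi}=\nu-1+\cot^2\chi,\qquad
\frac{\partial_\chi\ln{\cal E}}{\tan\chi}=\frac1{1-\chi\cot\chi}-3\nu. \label{slopes}
\eq

\begin{result}
Assume that $\partial_v{\cal E}>0$, that is
\bq
3(\sigma-a)(1-\chi\cot\chi)>\sigma(\sigma-1). \label{crit}
\eq
Then $L$ has a positive eigenvalue, and $U_v$ is orbitally unstable in $H^1$. For $\theta=\pi/4$ and any $\alpha<1/54$, this happens on an open part of the KdV branch, where $\beta<\beta_M$.
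\end{result}

We check the example first. For $\theta=\pi/4$ and $\tan\chi=2$ we have $\sigma=6a/5$ and $\nu=5/(6+36\alpha)>3/4$. By (\ref{slopes}), $\partial_\chi\beta>0$, so the wave is interior to the KdV branch. Since $\arctan2<10/9$, we also have $3\nu(1-\chi/2)>1$, which is (\ref{crit}).

For the proof of the criterion we take $\lambda$ real. Appendix A shows that $K$ is continuous in Hilbert-Schmidt norm for $V_-<v<V$ and $\lambda\geqslant0$, and tends to $0$ as $\lambda\to\infty$. It also shows that $\zeta^{-1}YR_\infty u_1$ has a limit at $\lambda=0$, and that the kernel of $1-K(0)$ is spanned by $g_0$.

Let $u_*={\cal E}'(U_v)$, so that ${\cal J}u_*=-vu_0$. Since $Lu_0=0$ and $\cal J$ is injective on $L^2$, we have ${\cal H}u_0=0$. Hence $\langle Lu,u_*\rangle=0$ for all $u\in H^1$. Put $g_*=\zeta\iota^Tu_*$, which is nonzero because $P'\not\equiv0$. For any $u\in L^2$, by (\ref{free}),
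\bq
\langle\zeta^{-1}YR_\infty u,g_*\rangle=-\langle L_\infty R_\infty u,u_*\rangle
\longrightarrow\langle u,u_*\rangle\qquad(\lambda\to0^+). \label{adj}
\eq
Taking $u=\iota\zeta g$ shows that $g_*$ is orthogonal to the range of $1-K(0)$.

Define $F=\langle\cdot,g_0\rangle g_*$ and $S=1-K+F$. By the Fredholm alternative, $S$ is invertible for small $\lambda\geqslant0$. At $\lambda=0$ we have $S^*g_*=\|g_*\|^2g_0$. Let $D=1-\langle S^{-1}g_*,g_0\rangle$. We apply $S^{-1}$ to (\ref{chain}) and take the product with $g_0$, which gives
\[
D\,\langle g_\lambda,g_0\rangle=\lambda^2\langle S^{-1}\zeta^{-1}YR_\infty u_1,g_0\rangle.
\]
Since $\langle u_1,u_*\rangle=-\partial_v{\cal E}$, the limit (\ref{adj}) yields
\[
D=-\frac{\partial_v{\cal E}}{\|g_0\|^2\|g_*\|^2}\,\lambda^2+o(\lambda^2).
\]
Now $1-K=S(1-S^{-1}F)$. By the product rule for regularized determinants, $\det_2(1-K)$ equals $D\det_2S$ times a positive continuous factor. Therefore
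\bq
{\det}_2(1-K(\lambda))=-c(v)\,\partial_v{\cal E}\,\lambda^2+o(\lambda^2), \label{det}
\eq
where $c(v)$ is real, continuous and nonzero on $(V_-,V)$.

The determinant tends to 1 as $\lambda\to\infty$. For $v$ close to $V$ it has no positive zero. This follows from appendix B for $\lambda\leqslant\lambda_0$, and from $\|K\|\leqslant C\beta^2/\lambda$ for larger $\lambda$. For such $v$, (\ref{slopes}) gives $\partial_v{\cal E}<0$. Hence $c(v)>0$ near $V$, and thus on the whole interval. When (\ref{crit}) holds, the determinant is negative for small $\lambda$, and it must have a positive zero.

To get nonlinear instability we use a convergent version of Grenier's expansion \cite{gre}. Let $\lambda$ be the largest positive zero, and $\phi$ a real eigenfunction. The operators $(j\lambda-L)^{-1}$, $j\geqslant2$, exist and are uniformly bounded in $H^1$. Consider the Banach algebra of series $u=\sum_{j\geqslant1}\phi_j\ee^{j\lambda t}$ with norm $\sum\|\phi_j\|_{H^1}$, and the equation
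\[
u=\eta\,\phi\,\ee^{\lambda t}+(\partial_t-L)^{-1}{\cal N}(u).
\]
Here $(\partial_t-L)^{-1}$ acts on the $j$th term as $(j\lambda-L)^{-1}$. Since $w\geqslant m_x$ on the profile, $\cal N$ is analytic near $0$ in this algebra. For small $\eta$ the equation is therefore solved by contraction.

We obtain an exact solution for $t\leqslant0$ that tends to the soliton as $t\to-\infty$. At $t=0$ it equals $U_v+\eta\phi+O(\eta^2)$. This lies at a positive distance from all translates of $U_v$, because $\phi$ and $U_v'$ are linearly independent. The wave is thus orbitally unstable.

\section{Conclusion}

The threshold introduced in \cite{leb} is given exactly by (\ref{betaM}). It is the radius of convergence of the velocity series and of the field series, and $2\beta_M$ is the largest decay rate of an exact solitary wave. By (\ref{chi}), $\beta_M$ lies between $m_xd/(4V)$ and $m_xd/(4V_-)$. It therefore vanishes like $\theta^2$ at small angles, and grows like $1/\cos\theta$ near $\pi/2$. The family of waves does not end at $\beta_M$, but continues to lower velocities with an increasing decay length.

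Convergence does not imply stability, since a weak applied field allows unstable solitons below the threshold. Small solitons, however, survive sufficiently small perturbations on every time scale of the hierarchy, and up to exponentially long times. We have not proved stability for infinite time, nor that every wave with $\partial_v{\cal E}<0$ is stable. The exponents in Result 3 are not claimed to be optimal, and only plane perturbations have been considered.

\appendix
\section*{Appendix}

\section{The kernel of the free resolvent}

For $\re\lambda>0$ the matrix $T=A^{-1}(\lambda-L_0)$ has no imaginary eigenvalue, because $L_\infty$ is skew-adjoint. Letting $\lambda\to+\infty$ shows that exactly two of its six eigenvalues have a negative real part. Let $\Pi_\mp$ be its spectral projectors for the left and right half-planes. Then $R_\infty$ is the convolution with
\[
\Gamma(\xi)=-\ee^{T\xi}\Pi_-A^{-1}\quad(\xi>0),\qquad
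\Gamma(\xi)=\ee^{T\xi}\Pi_+A^{-1}\quad(\xi<0).
\]

We write $\mu$ for $\partial_\xi$, and set $\tau=\lambda-v\mu$ and
\begin{gather*}
Q=\mu^2-\tau^2,\qquad Q_1=\sigma_0(\tau^2-V^2\mu^2),\qquad Q_2=a(\tau^2-V_-^2\mu^2),\\
Q_3=\tau Q/m_x,\qquad \Delta=Q_1Q_2+Q_3^2.
\end{gather*}
In the equation $(\lambda-L_\infty)u=\iota g$, the Maxwell part gives $b=\mu^2p/Q$. The remaining part then gives
\bq
p=\frac Q\Delta\begin{pmatrix}Q_2&-Q_3\\Q_3&Q_1\end{pmatrix}g,\qquad
h=-\frac1\Delta\begin{pmatrix}Q_1Q_2&-Q_1Q_3\\Q_2Q_3&Q_1Q_2\end{pmatrix}g. \label{symb}
\eq
The eigenvalues of $T$ are the six roots $\mu$ of $\Delta$.

Let $V_-<v<V$ and $\lambda\to0$. Two roots tend to $\pm2\beta$. The four others are $\lambda/(v-v')+O(\lambda^2)$, with $v'=\pm V,\pm V_-$. The zero eigenvalue of $T(0)$ is semisimple, since $\ker L_0=\{h=0\}$ has dimension 4. On the invariant subspace of the four small roots, $T/\lambda$ is therefore analytic, with simple eigenvalues. All six eigenprojectors are thus analytic in $(v,\lambda)$ at $\lambda=0$.

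It follows that $\Gamma(\xi)$ extends continuously to real $\lambda\geqslant0$, with a bound that is uniform in $\xi$ and locally uniform in $(v,\lambda)$. Dominated convergence gives the continuity of $K$ and of $\zeta^{-1}YR_\infty u_1$. As $\lambda\to+\infty$, Plancherel's theorem gives $\|\Gamma\|_{L^2}^2=O(1/\lambda)$, so $K\to0$ in Hilbert-Schmidt norm.

Suppose finally that $K(0)g=g$, and let $u=\Gamma*(\iota\zeta g)$ at $\lambda=0$. Then $Lu=0$ and $g=\zeta^{-1}Yu$. The function $u$ has limits $u_\pm\in\ker L_0$ at $\pm\infty$, which lie in the complementary ranges of $\Pi_\mp$.

By the Maxwell part of $Lu=0$, the quantities $b-p+ve$ and $e+vb$ are constant. The difference $u_+-u_-$ thus satisfies $b=\sigma p=\Phi_0''p$ and $e=-vb$. It vanishes because $a<\sigma<\sigma_0$. Hence $u_+=u_-=0$, and $b=\sigma p$, $e=-vb$ everywhere.

Now $p$ solves a $2\times2$ differential system whose limiting matrix has the eigenvalues $\pm2\beta$. Its solutions that vanish at $+\infty$ form a line. Thus $u$ is a multiple of $u_0$, and $g$ is a multiple of $g_0$. Conversely $K(0)g_0=g_0$, by (\ref{chain}).

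\section{Low frequencies}

From now on the wave belongs to the KdV branch and $\beta$ is small. We prove that, for some $\lambda_0>0$ independent of $\beta$,
\bq
\|(1-K)^{-1}\|\leqslant C\left(1+\beta^3/|\lambda|\right)^2\qquad(\re\lambda>0,\ |\lambda|\leqslant\lambda_0). \label{low}
\eq
With (\ref{free}) and (\ref{res}), this gives (\ref{main}) in that region. Note that $\|\zeta\|^2=2/\beta$. Hence $\|K\|$ is at most $C\beta$ times the supremum of the convolution kernels of (\ref{symb}).

\subsection*{Separation of the KdV mode}

Each entry of (\ref{symb}) has the form $q/\Delta$, where $q$ is homogeneous of degree 4 or 5 in $(\mu,\lambda)$. At $\lambda=\beta=0$, the polynomial $z\mapsto\lambda^{-4}\Delta(\lambda z)$ has the three simple positive roots $1/(2V)$ and $1/(V\pm V_-)$. They give three roots $\mu_j=\lambda z_j(\lambda,\beta)$ of $\Delta$, with $z_j$ analytic. These roots cannot cross the imaginary axis, so $\re\mu_j>0$ for $\re\lambda>0$. The residues $c_j$ of $q/\Delta$ at $\mu_j$ are analytic and $O(\lambda)$.

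Put $\Delta_0=\prod_{j=1}^3(\mu-\mu_j)$. Then
\bq
\frac q\Delta=\sum_{j=1}^3\frac{c_j}{\mu-\mu_j}+\frac{q_1}{\Delta_1},\qquad
\Delta_1=\frac\Delta{\Delta_0},\qquad
q_1=\frac1{\Delta_0}\Big(q-\sum_j\frac{c_j\Delta}{\mu-\mu_j}\Big), \label{split}
\eq
where $\Delta_1$ is a cubic polynomial and $q_1$ has degree at most 2. The first sum has a kernel of size $O(\lambda)$.

Set $\mu=\rho\tilde\mu$, $\beta=\rho\tilde\beta$ and $\lambda=|r_1|\rho^3\Lambda$, with $\rho$ small, $\tilde\beta\leqslant1$ and $\Lambda$ bounded. We use $V-v=4|r_1|\beta^2+O(\beta^4)$. Up to errors $O(\rho^2)$ in the coefficients of these polynomials in $\tilde\mu$,
\begin{gather*}
\frac{\Delta_0}{\rho^3}=\tilde\mu^3,\qquad \frac Q{\rho^2}=\frac{\tilde\mu^2}{\sigma_0},\qquad
\frac{Q_2}{\rho^2}=\frac{d\,\tilde\mu^2}{\sigma_0},\qquad \frac{Q_3}{\rho^3}=-\frac{V\tilde\mu^3}{\sigma_0m_x},\\
\frac{Q_1}{\rho^4}=-2V\sigma_0|r_1|\tilde\mu(\Lambda+4\tilde\beta^2\tilde\mu),\qquad
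\frac\Delta{\rho^6}=\frac{V^2\tilde\mu^3}{\sigma_0^2m_x^2}(\tilde\mu^3-4\tilde\beta^2\tilde\mu-\Lambda).
\end{gather*}
All numerators other than $QQ_2$ are $O(\rho^5)$. Division by the monic polynomial $\Delta_0/\rho^3$ preserves the error bounds, so that
\bq
\rho^2\frac{q_1}{\Delta_1}=\frac{c_q\tilde\mu+O(\rho)}{\tilde\mu^3-4\tilde\beta^2\tilde\mu-\Lambda+O(\rho^2)}. \label{scaled}
\eq
Here $c_q=c_0:=m_x^2d/V^2$ for $q=QQ_2$, and $c_q=0$ for the other entries.

Suppose first that $|r_1|\Lambda_1\beta^3\leqslant|\lambda|\leqslant\lambda_0$, with $\Lambda_1$ large and $\lambda_0$ small. We choose $\rho$ so that $|\Lambda|=1$. The poles of (\ref{scaled}) are close to the cube roots of $\Lambda$, hence uniformly separated. The kernel of (\ref{split}) is thus $O(1/\rho)$, and $\|K\|\leqslant C\beta/\rho\leqslant C\Lambda_1^{-1/3}$. We fix $\Lambda_1$ so that this is less than $1/2$.

\subsection*{Comparison with the linearized KdV equation}

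For $|\Lambda|\leqslant\Lambda_1$ we take $\rho=\beta$ and use the variable $X=\beta\xi$. Let $\Omega=\{|\Lambda|\leqslant\Lambda_1,\ \re\Lambda\geqslant-\Lambda_0\}$, with $0<\Lambda_0\leqslant1/2$.

In the strip $1/4\leqslant\re\tilde\mu\leqslant1$ we have $\re(\tilde\mu^3-4\tilde\mu)\leqslant-63/64$. So for $\Lambda\in\Omega$ and $\beta$ small, (\ref{scaled}) has two poles on the left of this strip and one on the right. When $\re\Lambda>0$, the two left poles correspond to the two eigenvalues of $T$ with negative real part, since the other four have been located.

The kernel of (\ref{scaled}) is therefore an integral around the left poles for $X>0$, and around the right pole for $X<0$, on fixed contours. It extends analytically to $\Omega$, is $O(\ee^{|X|/2})$, and differs from its value at $\beta=0$ by $O(\beta\ee^{|X|/2})$. The first sum in (\ref{split}) also extends, since $\mu_j/\beta=O(\beta^2)$, and it contributes $O(\beta^4)$ to $K$.

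The first diagonal entry of $\Phi''$ is $am_x(m^2-M_z^2)/w^3$. Moreover $M_z$ and $\Theta$ are $O(\beta^3\zeta^2)$. Hence (\ref{f2}) and (\ref{Y}) give
\[
\beta^{-2}Y_1=\diag(-12/c_0,\,0)\,\zeta^2+O(\beta\zeta^2).
\]
Thus $K$ is analytic in $\Lambda\in\Omega$, and converges in norm, uniformly on $\Omega$, to $K_0=\diag(k_0,0)$, where
\[
k_0=12\zeta(\Lambda-A_0)^{-1}\partial_X\zeta,\qquad A_0=\partial_X^3-4\partial_X.
\]
The inverse is taken in the space with norm $\|\ee^{-X/2}p\|_{L^2}$.

The operator $A_1=\partial_X(\partial_X^2-4+12\sech^2X)$ is the linearization of KdV at its soliton. We use the following theorem of Pego and Weinstein \cite{pw94}, with speed 4, weight exponent $1/2$ and $X$ reversed. In the above space, for $\Lambda_0$ small enough, the only point of the spectrum of $A_1$ in $\re\Lambda\geqslant-\Lambda_0$ is $0$, and it is an eigenvalue with a single Jordan block, of size two.

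If $k_0g=g$, then $p=12(\Lambda-A_0)^{-1}\partial_X(\zeta g)$ satisfies $\zeta p=g$ and $A_1p=\Lambda p$. Hence $1-K_0$ is invertible on $\Omega\setminus\{0\}$, and its kernel at $0$ has dimension at most one. The identity
\[
(1-k_0)^{-1}=1+k_0+12\zeta(\Lambda-A_1)^{-1}\partial_X\zeta k_0
\]
shows that its inverse is $O(|\Lambda|^{-2})$. Outside any fixed disc around $\Lambda=0$, the bound (\ref{low}) follows from the convergence of $K$.

Near $0$, choose $F$ of rank one such that $1-K_0(0)+F$ is invertible. On a fixed small disc, $S=1-K+F$ is uniformly invertible for small $\beta$, and
\[
(1-K)^{-1}=S^{-1}+\frac{S^{-1}FS^{-1}}{D_\beta},\qquad D_\beta=1-{\rm tr}\,(S^{-1}F),
\]
wherever $D_\beta\neq0$. The analytic functions $D_\beta$ converge uniformly to $D_0$, and $|D_0|\geqslant c|\Lambda|^2$.

For fixed $\beta>0$, (\ref{free}) and (\ref{chain}) give $(1-K)g_\lambda=o(\lambda)$ as $\lambda\to0^+$, while $g_\lambda\to g_0\neq0$. This forces $D_\beta=o(\Lambda)$, so $D_\beta/\Lambda^2$ is analytic. By the maximum principle it converges uniformly to $D_0/\Lambda^2$. Hence $|D_\beta|\geqslant c|\Lambda|^2/2$ for small $\beta$, and (\ref{low}) is proved.

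\section{High and intermediate frequencies}

Let $\re\lambda>0$ and $|\lambda|\geqslant\lambda_1$, with $\lambda_1$ large. Then $T/\lambda$ is close to $A^{-1}$. So ${\mathbb C}^6$ splits, with bounded projectors, into three $T$-invariant planes close to the eigenspaces of $A$. On each plane the Hermitian form $\bar u\cdot{\cal H}_0Au$ is uniformly definite.

Along a solution of $u'=Tu$, this form has the derivative $2\re\lambda\;\bar u\cdot{\cal H}_0u>0$. Hence $\ee^{T\xi}$ is uniformly bounded for $\xi<0$ on the planes where the form is positive, and for $\xi>0$ on the remaining one. Thus $|\Gamma|\leqslant C$ and $\|K\|\leqslant C\beta$, which gives (\ref{main}).

There remains the region $\lambda_0\leqslant|\lambda|\leqslant\lambda_1$. For $\re\lambda\geqslant C\beta^2$ a Neumann series gives (\ref{main}). By compactness, it is enough to treat a neighbourhood, independent of $\beta$, of each point $i\omega$ with $\omega\neq0$ real.

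\subsection*{The sign of the energy near each wave number}

Let $\hat L(k)$, $\hat{\cal H}(k)$ and $\hat{\cal J}(k)$ be the Fourier symbols at $\beta=0$, $v=V$. Then $\hat L=\hat{\cal J}\hat{\cal H}=iVk+\hat{\cal J}{\cal H}_0$. Let $Z=\{k_j\}$ be the finite set of real zeros of $\det(i\omega-\hat L(k))$. If $\hat L(k_j)\phi=i\omega\phi$, the skew symmetry of $\hat{\cal J}$ gives
\[
(\omega-Vk_j)\;\bar\phi\cdot\hat{\cal H}(k_j)\phi=\omega\;\bar\phi\cdot{\cal H}_0\phi.
\]
So $\hat{\cal H}(k_j)$ is definite on this eigenspace. Consequently there are a sign and constants $c,C>0$ such that, for all $\phi\in{\mathbb C}^6$,
\bq
c|\phi|^2\leqslant\pm\bar\phi\cdot\hat{\cal H}(k_j)\phi+C|(i\omega-\hat L(k_j))\phi|^2. \label{defi}
\eq

Let $u_j$ have its Fourier transform supported in $|k-k_j|\leqslant3\eta$, and put $g_j=(\lambda-L)u_j$. On such functions, $\cal H$ and $\lambda-L$ differ from the two matrices in (\ref{defi}) by $O(\eta+\beta^2+|\lambda-i\omega|)$. When this is small enough,
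\[
\|u_j\|^2\leqslant C|\langle{\cal H}u_j,u_j\rangle|+C\|g_j\|^2.
\]
Since $L={\cal JH}$, we also have the exact identity $\re\lambda\,\langle{\cal H}u_j,u_j\rangle=\re\langle g_j,{\cal H}u_j\rangle$. As $\|{\cal H}u_j\|\leqslant C\|u_j\|$, it follows that
\bq
\|u_j\|\leqslant\frac C{\re\lambda}\|g_j\|. \label{band}
\eq
We fix such an $\eta$, small enough for the $k_j$ to be more than $8\eta$ apart.

\subsection*{Decoupling of the wave numbers}

By (\ref{prof}), $W$ is analytic in $|{\rm Im}\,\xi|\leqslant1/\beta$, where it is $O(\beta^2\ee^{-2\beta|\re\xi|})$. Hence $|\hat W(k)|\leqslant C\beta\ee^{-|k|/\beta}$. We use the Agmon-type weight
\[
\psi(k)=\exp\left(-\frac{\max(0,\,2\eta-\dist(k,Z))}{2\beta}\right).
\]
It satisfies $\psi(k)\leqslant\ee^{|k-l|/(2\beta)}\psi(l)$, so that $\|\psi\,(\hat W*\hat u)\|\leqslant C\beta^2\|\psi\hat u\|$.

Let $(\lambda-L)u=g$, with $u\in H^1$. Where $\dist(k,Z)\geqslant\eta$, the symbol of $\lambda-L_\infty$ has a uniformly bounded inverse, provided that $\beta$ and $|\lambda-i\omega|$ are small. Elsewhere $\psi\leqslant\ee^{-\eta/(2\beta)}$. After absorbing the term of order $\beta^2$, we get
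\bq
\|\psi\hat u\|\leqslant C\left(\|g\|+\ee^{-\eta/(2\beta)}\|u\|\right). \label{agmon}
\eq

Let $\pi_j$ be the Fourier projector on $|k-k_j|\leqslant3\eta$, and take $u_j=\pi_ju$. Then $g_j=\pi_jg+[\pi_j,W]u$. In the commutator, the transfers from $l$ to $k$ with $|k-l|>\eta$ contribute at most $C\ee^{-\eta/\beta}\|u\|$. The other transfers occur only for $2\eta\leqslant|l-k_j|\leqslant4\eta$, where $\psi(l)=1$. Hence $\|g_j\|$ is bounded by a multiple of the right-hand side of (\ref{agmon}). So is $\|u-\sum u_j\|$, since $\psi=1$ outside the bands. With (\ref{band}),
\[
\|u\|\leqslant\frac C{\re\lambda}\left(\|g\|+\ee^{-\eta/(2\beta)}\|u\|\right).
\]

For $\re\lambda\geqslant\ee^{-\eta/(4\beta)}$ the last term is absorbed, and $\|u\|\leqslant C\|(\lambda-L)u\|/\re\lambda$. This estimate holds on a connected set that contains points where the Neumann series converges. By the method of continuity, $\lambda-L$ is invertible on the whole set. This completes the proof of (\ref{main}).

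\begin{thebibliography}{99}
\bibitem{bass} F.G. Bass, N.N. Nasonov and O.V. Naumenko, Sov. Phys. Tech. Phys. {\bf 33}, 742 (1988). See also N.N. Nasonov and V.V. Chernyshev, Zh. Tekh. Fiz. {\bf 56}, 44 (1986).
\bibitem{twowa} H. Leblond, J. Phys. A {\bf 28}, 3763 (1995).
\bibitem{kra} R.A. Kraenkel, M.A. Manna, J.C. Montero and J.G. Pereira, J. Math. Phys. {\bf 36}, 6822 (1995); R.A. Kraenkel, M.A. Manna, V. Merle, J.C. Montero and J.G. Pereira, arXiv:patt-sol/9606006.
\bibitem{linkdv} H. Leblond, {\it Higher order terms in multiscale expansions: a linearized KdV hierarchy}, arXiv:nlin/0302006.
\bibitem{byc} W. Ben Youssef and T. Colin, M2AN Math. Model. Numer. Anal. {\bf 34}, 873 (2000).
\bibitem{leb} H. Leblond, {\it A new criterion for the existence of KdV solitons in ferromagnets}, arXiv:nlin/0409005.
\bibitem{gss} M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. {\bf 74}, 160 (1987).
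\bibitem{pw94} R.L. Pego and M.I. Weinstein, Commun. Math. Phys. {\bf 164}, 305 (1994).
\bibitem{ps} R.L. Pego and S.-M. Sun, {\it Asymptotic linear stability of solitary water waves}, arXiv:1009.0494.
\bibitem{km} R. Koll\'ar and P.D. Miller, {\it Graphical Krein signature theory and Evans-Krein functions}, arXiv:1209.3185.
\bibitem{pw92} R.L. Pego and M.I. Weinstein, Phil. Trans. R. Soc. Lond. A {\bf 340}, 47 (1992).
\bibitem{glm} F. Gesztesy, Y. Latushkin and K.A. Makarov, {\it Evans functions, Jost functions, and Fredholm determinants}, arXiv:math/0511372.
\bibitem{fs} P. Flajolet and R. Sedgewick, {\it Analytic Combinatorics} (Cambridge University Press, 2009).
\bibitem{hs} B. Helffer and J. Sj\"ostrand, {\it From resolvent bounds to semigroup bounds}, arXiv:1001.4171.
\bibitem{gre} E. Grenier, Comm. Pure Appl. Math. {\bf 53}, 1067 (2000).
\end{thebibliography}

\end{document}
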